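\documentclass[11pt]{amsart}
\usepackage{amssymb,latexsym}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Cont}{\operatorname{Cont}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Uniruled symplectic divisors by a single localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle \tableofcontents

\section{Introduction}

The birational classification of symplectic manifolds proposed by Hu,
Li and Ruan \cite{HLR} begins with uniruledness. A closed symplectic
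manifold is \emph{uniruled} if it has a nonzero genus zero
Gromov--Witten invariant $\langle [pt],\gamma_2,\dots,\gamma_m\rangle_A$
with $A\ne0$. Such an $A$ is a \emph{uniruled class}. It is
\emph{minimal} if no uniruled class has smaller symplectic area.

One would like to know when this property passes from a submanifold to
the ambient manifold. The model is McDuff's theorem \cite{Mc} that a
closed symplectic $4$-manifold containing a symplectic sphere of
non-negative square is rational or ruled, up to blow-ups. Li and Ruan
\cite{LR} found a criterion for divisors in every dimension. Let
$\iota:D\to(X,\omega)$ be a connected symplectic submanifold of
codimension $2$ with normal bundle $N_D$, and write
$N_D(A)=D\cdot A$ for the degree of $N_D$ on a class $A$.

\begin{theorem}[Li--Ruan]\label{main}
Let $A$ be a minimal uniruled class of $D$. Assume that
\begin{equation}\label{hyp}
\langle\iota^*\alpha_1,\dots,\iota^*\alpha_l,[pt],\beta_2,\dots,\beta_k
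\rangle^D_A\ne0
\end{equation}
for some $\alpha_i\in H^*(X;\R)$ and $\beta_j\in H^*(D;\R)$, where
$k\le N_D(A)+1$. Then $X$ is uniruled. More precisely, it has a
uniruled class of area at most $\omega(A)$.
\end{theorem}

As in \cite{LR}, curve classes of $D$ are identified with their images
in $H_2(X;\Z)$, so (\ref{hyp}) counts all curves in $D$ that represent
$A$ in $X$. Remark \ref{convention} explains why \cite{LR} has to be
read in this way. The convention is immaterial if distinct minimal
uniruled classes of $D$ stay distinct in $X$. Otherwise (\ref{hyp}) is
a sum of several invariants of $D$. If that sum cancels, a nonzero
summand is not enough for our argument, nor for the one in \cite{LR},
and we claim nothing in that case.

The proof in \cite{LR} goes through relative invariants. It uses the
degeneration formula, extends the triangular correspondence of Maulik
and Pandharipande \cite{MP} to a larger ordered set of graphs, and
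proves three theorems on relative invariants of $\PP^1$-bundles by
relative localization and rubber calculus. The work of Hu and Ruan
\cite{HR} on positive divisors also rests on relative invariants.

In this paper we prove Theorem \ref{main} with absolute invariants
only. There is no degeneration formula, no rubber and no system of
equations to invert. We consider one equivariant invariant of the
blow-up $W$ of $X\times\PP^1$ along $D\times\{0\}$. The inequality
$k\le N_D(A)+1$ says exactly that this invariant has negative degree,
so it is zero. Localization writes it as a sum over trees, one of which
contributes a nonzero multiple of (\ref{hyp}). In each of the other
trees the point insertion reaches a non-constant curve in $X$, or a
non-constant curve in $D$ of area less than $\omega(A)$. If $X$ were
not uniruled, all these trees would contribute zero. As a by-product,
descendants may be inserted freely in (\ref{hyp}); see Theorem
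\ref{desc}.

The closest earlier work is that of Fan and Lee \cite{FL}. For a
hypersurface in a projective manifold they localize on the same space
$W$, also starting from an invariant that vanishes for dimension
reasons, and obtain a recursion for invariants of $D$ whose insertions
all come from $X$. The space $W$ and the dimension argument are theirs.
Its analogue in higher codimension underlies Iritani's blow-up theorem
\cite{Ir}, which Cai \cite{Ca} has extended to symplectic manifolds.
Passing a point insertion through constant curves is an idea we take
from \cite{LR}, and the removal of descendants in the proof of Theorem
\ref{vanishing} goes back to \cite{HLR}. What we add is a lift to $W$
of arbitrary classes of $D$, and the observation that a point insertion
then collapses the whole sum.

Besides the standard identities of genus zero theory we quote two
general tools, virtual localization and the Riemann--Roch formula for
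twisted invariants. Both are also needed in \cite{LR}. No result of
\cite{LR} is used.

In section 2 we fix conventions and show that twisting creates no
uniruled classes of smaller area. Section 3 constructs $W$ and states
the localization formula. Theorem \ref{main} is proved in section 4,
and section 5 contains two applications of the argument.

\section{Uniruled classes and twisted invariants}

\subsection{Definitions and conventions}

The manifolds $X$ and $D$ are closed and connected, and $\dim X=2n$.
All curves have genus zero, cohomology has real coefficients, and
insertions are homogeneous. We use virtual fundamental classes of
closed symplectic manifolds, as constructed for instance in \cite{HS}.

Let $Y$ be either $X$ or $D$, with an $\omega$-tame almost complex
structure. For $B\in H_2(X;\Z)$ let $\Mb_m(Y,B)$ be the space of stable
maps to $Y$ with $m$ marked points that represent $B$ in $X$. It is
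compact. If it is non-empty, then either $\omega(B)>0$, or $B=0$ and
all the maps are constant. With $c_1=c_1(TX)$, the virtual dimensions
are
\begin{equation}\label{dim}
\begin{aligned}
\dim\Mb_m(X,B)&=2\,(c_1(B)+n-3+m),\\
\dim\Mb_m(D,B)&=2\,(c_1(B)-D\cdot B+n-4+m).
\end{aligned}
\end{equation}
Invariants and uniruled classes of $Y$ are defined by these spaces.

\begin{remark}\label{convention}
An invariant of $D$ in the class $B$ is thus a finite sum over the
classes $A'\in H_2(D;\Z)$ with $\iota_*A'=B$. This is the quantity seen
by the correspondence in \cite[\S3]{LR}, whose graphs are labeled by
classes of $X$. It is also the only reading under which
\cite[Theorem 2.13]{LR} is true. That theorem gives
$\langle[pt]\rangle^X_A=\langle[pt]\rangle^D_A$ when $N_D$ is trivial.
Let $X$ be the blow-up of $\PP^3$ along the base curve of a generic
pencil of quadrics, and let $D$ be a smooth member. The two rulings of
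$D$ have the same class $A$ in $X$, and $\langle[pt]\rangle^X_A=2$,
while each ruling alone contributes $1$.

Minimality may be understood in either sense. If $H_2(D;\Z)$ contains
no uniruled class of area less than $\omega(A)$, then there is none in
our sense, and this is all we use.
\end{remark}

\subsection{Twisted invariants}

Fix a complex line bundle $L$ on $X$. Let $L_{m,B}$ be the virtual
bundle on $\Mb_m(Y,B)$ whose fiber at $f:C\to Y$ is
$H^0(C,f^*L)-H^1(C,f^*L)$. It has rank $c_1(L)(B)+1$. If $L$ is
trivial, it is a trivial line bundle.

\begin{definition}
A \emph{twisted invariant} of $Y$ in the class $B$ is a number
\[
\int_{[\Mb_m(Y,B)]^{vir}}\ \prod_{i=1}^m\psi_i^{a_i}\,ev_i^*\gamma_i\
\prod_{j=1}^q\ch_{r_j}(L_{m,B}),\qquad\gamma_i\in H^*(Y).
\]
It \emph{has a point insertion} if some $\gamma_i$ is a multiple of
$[pt]$. Its \emph{order} is the pair $(q,a)$, where $a=\sum a_i$.
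Orders are compared lexicographically.
\end{definition}

We recall four facts. The first three are standard; see \cite{HLR},
\cite{Hi} and \cite{Ca} for the symplectic setting. Negative powers of
$\psi$ are zero.

\smallskip
\noindent\textbf{Splitting.} A splitting $B=B'+B''$ and a partition of
the marked points define a boundary divisor. It is the fiber product
over $Y$ of $\Mb_{m'+1}(Y,B')$ and $\Mb_{m''+1}(Y,B'')$. Its virtual
class is obtained from the product of their virtual classes by
inserting the diagonal class $\sum_s\phi_s\otimes\phi^s$ at the node.
On it $L_{m,B}$ equals $L_{m'+1,B'}+L_{m''+1,B''}-ev_{node}^*L$.

\smallskip
\noindent\textbf{Topological recursion.} For distinct $i,j,j'$, the
class $\psi_i$ is dual to the sum of the boundary divisors that
separate $i$ from $j$ and $j'$.

\smallskip
\noindent\textbf{Divisor equation.} For $B\ne0$,
\[
\langle\psi^{a_1}\gamma_1,\dots,\psi^{a_m}\gamma_m,[\omega]\rangle_B
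=\omega(B)\langle\psi^{a_1}\gamma_1,\dots,\psi^{a_m}\gamma_m\rangle_B
+\sum_i\langle\dots,\psi^{a_i-1}[\omega]\gamma_i,\dots\rangle_B.
\]

\smallskip
\noindent\textbf{Riemann--Roch.} Let $B\ne0$, and let
$\pi:\Mb_{m+1}\to\Mb_m$ be the universal curve over $\Mb_m=\Mb_m(Y,B)$,
with sections $\sigma_i$. Let $Z$ be the disjoint union of the boundary
divisors with their two sides ordered. Let $\jmath:Z\to\Mb_{m+1}$ be
given by the node, and let $\psi_\pm$ be the cotangent classes there.
Then
\begin{equation}\label{RR}
\ch_r(L_{m,B})\cap[\Mb_m]^{vir}
=\sum_{s+c=r+1}\frac{b_s}{s!\,c!}\,
\pi_*\bigl(ev_{m+1}^*c_1(L)^c\cap\Xi_s\bigr),
\end{equation}
where $x/(e^x-1)=\sum b_sx^s/s!$ and
\begin{align*}
\Xi_s={}&\psi_{m+1}^s\cap[\Mb_{m+1}]^{vir}
-\sum_i\sigma_{i*}\bigl(\psi_i^{s-1}\cap[\Mb_m]^{vir}\bigr)\\
&+\frac12\sum_{u+w=s-2}(-1)^u
\jmath_*\bigl(\psi_+^u\psi_-^w\cap[Z]^{vir}\bigr).
\end{align*}
This is the formula of Faber--Pandharipande \cite{FP} and
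Coates--Givental \cite[Appendix 1]{CG}. For symplectic targets see
\cite{Co} and \cite[Appendix A]{Ca}. Only the shape of the formula will
matter.

\subsection{A vanishing theorem}

\begin{theorem}\label{vanishing}
Let $B\ne0$, and suppose that $Y$ has no uniruled class of area at most
$\omega(B)$. Then every twisted invariant of $Y$ in the class $B$ with
a point insertion is zero.
\end{theorem}

\begin{proof}
We induct on the order $(q,a)$, treating all $m$ and all such $B$ at
once. The case $(0,0)$ is the hypothesis. We may assume $\omega(B)>0$,
since otherwise the moduli space is empty.

Consider first a \emph{boundary term}. By this we mean a product of two
twisted invariants of order less than $(q,a)$, in classes $B'$ and
$B''$ with $B'+B''=B$, where the first has a point insertion and the
two are joined by $\phi_s$ and $\phi^s$. We claim that it vanishes.
We may assume both moduli spaces are non-empty, so
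$\omega(B')\le\omega(B)$. If $B'\ne0$, the first factor is zero by
induction. If $B'=0$, all evaluation maps of the first factor coincide,
so it is zero unless $[pt]\,\phi_s\ne0$. In that case $\phi_s$ has
degree zero and $\phi^s$ is a multiple of $[pt]$. The second factor
then has class $B$ and a point insertion, and is zero by induction.

Suppose $q>0$, and apply (\ref{RR}) to one Chern character factor. We
have $\pi^*L_{m,B}=L_{m+1,B}$ and
$\pi^*\psi_i^{a_i}=\psi_i^{a_i}-\sigma_{i*}\psi_i^{a_i-1}$. So the first
two terms of $\Xi_s$ give twisted invariants in the class $B$ with a
point insertion and $q-1$ Chern character factors. These vanish by
induction. By splitting, the last term of $\Xi_s$ gives boundary terms.

Suppose $q=0$ and $a>0$. By the divisor equation and induction, adding
an insertion $[\omega]$ multiplies the invariant by $\omega(B)\ne0$. So
we may assume $m\ge3$. Topological recursion, applied to one factor
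$\psi_i$, now writes the invariant as a sum of boundary terms.
\end{proof}

\section{Deformation to the normal cone}

\subsection{The manifold $W$}

Choose an $\omega$-tame almost complex structure on $D$ and a unitary
connection on $N_D$. Together they give an almost complex structure on
the total space of $N_D$. In a tubular neighborhood, with $N_D$ taken
as the $\omega$-orthogonal of $TD$, this structure is $\omega$-tame
near $D$. Extend it from a smaller neighborhood to a tame structure on
$X$.

Let $W$ be the blow-up of $X\times\PP^1$ along $D\times\{0\}$,
performed in the fibers of $N_D\oplus\C$. Its exceptional divisor is
$E=\PP(N_D\oplus\C)$. The connection extends the product almost complex
structure over $E$. We obtain an almost complex structure $J$ on $W$
for which the projections
\[
p:W\to X,\qquad h:W\to\PP^1
\]
are holomorphic. The rotation of $\PP^1$ lifts to a circle action on
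$W$ that preserves $J$.

The form $p^*\omega+h^*\omega_{\PP^1}$ is positive on every complex
line in $TW$, except that it vanishes on the lines tangent to the
fibers of $E\to D$. Let $\eta$ be the Chern form of an invariant
connection on $\mathcal O(-E)$, chosen positive on these fibers. By
compactness, $p^*\omega+h^*\omega_{\PP^1}+\epsilon\eta$ tames $J$ for
small $\epsilon>0$. It is therefore symplectic. The action is
Hamiltonian, because a Chern form of an invariant connection has a
moment map.

Let $t\in H^2_{S^1}(pt)$ be the weight of $T_0\PP^1$. The fixed locus
of $W$ has three components: the fiber $X_\infty=h^{-1}(\infty)$, the
proper transform $X_0$ of $X\times\{0\}$, and the section
$D_0=\PP(0\oplus\C)$ of $E$. The map $p$ identifies them with $X$, $X$
and $D$ as almost complex manifolds. Their normal bundles are
\begin{equation}\label{normal}
N_{X_\infty}=\C_{-t},\qquad
N_{X_0}=\mathcal O(-D)\otimes\C_t,\qquad
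N_{D_0}=(N_D\otimes\C_{-t})\oplus\C_t.
\end{equation}
We have $h^{-1}(0)=X_0\cup E$. Each fiber of $E$ is an invariant sphere
which meets each of $D_0$ and $X_0$ in one point.

\subsection{Lifting insertions and curve classes}

Let $\hat D\subset W$ be the proper transform of $D\times\PP^1$. It is
a copy of $D\times\PP^1$ which contains $D_0$, misses $X_0$, and meets
$X_\infty$ transversely in $D$. For $\beta\in H^*(D)$ let
$\hat\beta\in H^*_{S^1}(W)$ be the equivariant Gysin push-forward from
$\hat D$ of the pull-back of $\beta$. Then
$\deg\hat\beta=\deg\beta+2$, and
\begin{equation}\label{restrict}
\hat\beta|_{X_\infty}=\iota_!\beta,\qquad
\hat\beta|_{X_0}=0,\qquad
\hat\beta|_{D_0}=(c_1(N_D)-t)\,\beta .
\end{equation}
A class $\alpha\in H^*(X)$ is lifted to $p^*\alpha$.

For $0\ne A\in H_2(X;\Z)$ let $\hat A\in H_2(W;\Z)$ be its image under
$X\cong X_\infty\subset W$. Then $p_*\hat A=A$, $h_*\hat A=0$ and
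$\hat A\cdot X_0=0$. Inside $\hat D$, the submanifold $D_0$ is isotopic
to $D\subset X_\infty$. Hence a curve in $D_0$ has class $\hat A$
exactly when its class in $X$ is $A$. Since
$c_1(TW)(\hat A)=c_1(A)$, the formulas (\ref{dim}) give
\begin{equation}\label{dimW}
\dim\Mb_m(W,\hat A)=\dim\Mb_m(D,A)+2\,(D\cdot A+2).
\end{equation}

\subsection{Virtual localization}

Let $f\in\Mb_m(W,\hat A)$ be fixed by the circle. Since $h\circ f$ is
holomorphic of degree zero, $f$ maps into $X_\infty$ or into
$X_0\cup E$. An irreducible component that does not map to the fixed
locus is therefore a cover of a fiber of $E$, branched only at the two
fixed points. Thus $f$ determines a tree $\Gamma$.

\begin{itemize}
\item A vertex $v$ is a connected component of the preimage of the
fixed locus, possibly a single point. It is labeled by the marked
points on it, by its target $F_v\in\{X_\infty,X_0,D_0\}$, and by its
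class $B_v\in H_2(X;\Z)$. We call $v$ \emph{constant} if $B_v=0$.
Otherwise $\omega(B_v)>0$.
\item An edge $e$ is a cover of a fiber of $E$. It is labeled by its
degree $\delta_e>0$.
\end{itemize}

Applying $p_*$ to $\hat A$, and intersecting $\hat A$ with $X_0$, we
get
\begin{equation}\label{classes}
\sum_vB_v=A,\qquad\qquad\sum_e\delta_e=\sum_{F_v=X_0}D\cdot B_v .
\end{equation}
Two edges meeting at a node have tangent weights of the same sign
there. So no node on an edge can be smoothed within the fixed locus,
and the fixed maps with tree $\Gamma$ form a union $\M_\Gamma$ of fixed
components. Let $N_\Gamma$ be its virtual normal bundle. The virtual
localization theorem states that for every equivariant class $\Phi$
\begin{equation}\label{loc}
\int_{[\Mb_m(W,\hat A)]^{vir}}\Phi=\sum_\Gamma\Cont(\Gamma),\qquad
\Cont(\Gamma)=\int_{[\M_\Gamma]^{vir}}\frac{\Phi}{e(N_\Gamma)},
\end{equation}
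and that the left side lies in $\R[t]$. This is due to Graber and
Pandharipande \cite{GP} in the algebraic category. For symplectic
manifolds see \cite{CL} and \cite[Theorem 5.13]{Hi}.

We need only the way in which $\Cont(\Gamma)$ factors at one
non-constant vertex $v$. Put $F=F_v$, and cut the domain at the nodes
$y_1,\dots,y_\nu$ where $v$ meets its edges. This leaves a stable map
to $F$, varying in $\M_v=\Mb_{m_v}(F,B_v)$, and $\nu$ \emph{branches}.
The $i$-th branch, with $y_i$ as an extra marked point, varies in a
union $\M_i$ of fixed components of a moduli space of $W$. Let $N_i$ be
its virtual normal bundle and $ev_i':\M_i\to F$ the evaluation at
$y_i$. Let $\psi_{y_i}$ and $\psi_{y_i}'$ be the equivariant cotangent
classes at $y_i$ on $\M_v$ and on $\M_i$. The first has weight zero,
and the second has weight $\pm t/\delta_e\ne0$, where $e$ is the edge
at $y_i$.

\begin{prop}\label{factor}
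The fiber product of $\M_v$ and $\prod_i\M_i$ over $F^\nu$ is a finite
cover of $\M_\Gamma$. Up to a positive rational factor,
$[\M_\Gamma]^{vir}$ is obtained from
$[\M_v]^{vir}\times\prod_i[\M_i]^{vir}$ by inserting the diagonal of
$F$ at each $y_i$. Moreover
\begin{equation}\label{euler}
\frac1{e(N_\Gamma)}=\frac1{e\bigl((N_F)_{m_v,B_v}\bigr)}\
\prod_{i=1}^\nu
\frac{ev_i'^{\,*}e(N_F)}{e(N_i)\,(-\psi_{y_i}-\psi_{y_i}')} .
\end{equation}
\end{prop}

\begin{proof}
This is the usual computation of \cite{GP}, carried out for $W$ in
\cite{FL}. It does not involve integrability of $J$. The locus
$\M_\Gamma$ lies in the boundary stratum with nodes $y_1,\dots,y_\nu$.
By the splitting property, this stratum is equivariantly the fiber
product over $W^\nu$ of the moduli spaces of the pieces. Its normal
bundle is the sum of the $\nu$ lines that smooth the nodes. We take
fixed and moving parts.

The smoothing lines have Euler classes $-\psi_{y_i}-\psi_{y_i}'$ of
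nonzero weight, so they are moving. The piece at $v$ has fixed part
$\M_v$ and moving part $(N_F)_{m_v,B_v}$. The $i$-th branch has fixed
part $\M_i$ and moving part $N_i$. The matching condition at $y_i$
subtracts $TW|_F=TF\oplus N_F$. Its fixed part gives the diagonal of
$F$, and its moving part gives the numerator in (\ref{euler}).
\end{proof}

Finally, a virtual bundle $V$ of rank $\rho$ on which the circle acts
with weight $w=\pm t$ has Euler class
\begin{equation}\label{expand}
e(V)=w^\rho\exp\Bigl(\sum_{r\ge1}(-1)^{r-1}(r-1)!\,\ch_r(V)\,w^{-r}\Bigr),
\end{equation}
where $\ch_r$ is the non-equivariant Chern character.

\section{Proof of the main theorem}

We keep the notation of Theorem \ref{main}, and put $\beta_1=[pt]$,
$m=l+k$ and $d=D\cdot A$. We apply (\ref{loc}) to
\begin{equation}\label{Phi}
\Phi=\prod_{i=1}^l ev_i^*(p^*\alpha_i)\ \prod_{j=1}^k ev_{l+j}^*\hat\beta_j .
\end{equation}
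Let $x$ be the marked point that carries $\hat\beta_1$.

\subsection{Moving the point insertion}

Since $A\ne0$, every tree has a non-constant vertex.

\begin{lemma}\label{move}
Let $v$ be a non-constant vertex of $\Gamma$ at the least distance from
the vertex containing $x$. Then $\Cont(\Gamma)$ is a linear
combination, over $\R[t,t^{-1}]$, of twisted invariants of $F_v$ in the
class $B_v$ with a point insertion.
\end{lemma}

\begin{proof}
If $x$ maps to $X_0$, then $\Cont(\Gamma)=0$ by (\ref{restrict}). So
assume that it does not, and apply Proposition \ref{factor} at $v$.

By (\ref{normal}) and (\ref{expand}), the first factor of
(\ref{euler}) expands in $t^{\pm1}$ and the classes
$\ch_r(L_{m_v,B_v})$, where $L$ is trivial, $\mathcal O(-D)$ or
$\mathcal O(D)$ according to $F=F_v$. Since $\psi_{y_i}'$ has nonzero
weight, $(\psi_{y_i}+\psi_{y_i}')^{-1}$ expands in $t^{-1}$,
$\psi_{y_i}$ and classes on $\M_i$. For degree reasons only finitely
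many terms matter. Now integrate over each $\M_i$. What remains is a
combination of twisted invariants of $F$ in the class $B_v$. In each of
them the cohomology class inserted at $y_i$ is Poincar\'e dual to
\begin{equation}\label{branch}
(ev_i')_*\bigl(\theta_i\cap[\M_i]^{vir}\bigr),
\end{equation}
where $\theta_i$ is a class on $\M_i$. If $x$ lies on the $i$-th
branch, then $x$ maps to $D_0$, and $\theta_i$ is divisible by
$ev_x^*[pt]$ by (\ref{restrict}). Here $ev_x:\M_i\to D_0=D$.

It remains to find a point insertion. If $x$ lies on $v$, it is
$\hat\beta_1$ itself, which restricts to $[pt]$ on $X_\infty$ and to
$-t\,[pt]$ on $D_0$. Otherwise $x$ lies on a branch, say the $i$-th. By
the choice of $v$, the point $x$ is joined to $y_i$ by a chain of edges
and constant vertices. All of these are contracted by $p$. Hence
\[
ev_i'=j\circ ev_x\quad\text{on }\M_i,
\]
where $j$ is the identity of $D$ if $F=D_0$, and $j=\iota$ if $F=X_0$.
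By the projection formula, $(ev_x)_*(\theta_i\cap[\M_i]^{vir})$ lies in
$H_0(D)$. So (\ref{branch}) lies in $H_0(F)$, and the class inserted at
$y_i$ is a multiple of $[pt]$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Because (\ref{hyp}) is nonzero, the degrees of the $\alpha_i$ and
$\beta_j$ add up to $\dim\Mb_m(D,A)$. Thus
$\deg\Phi=\dim\Mb_m(D,A)+2k$. By (\ref{dimW}), the integral of $\Phi$
over $[\Mb_m(W,\hat A)]^{vir}$ is an element of $\R[t]$ of degree
$2(k-d-2)$. This is negative, since $k\le d+1$. Therefore
\begin{equation}\label{zero}
\sum_\Gamma\Cont(\Gamma)=0 .
\end{equation}

Suppose that $X$ has no uniruled class of area at most $\omega(A)$.
Given $\Gamma$, choose $v$ as in Lemma \ref{move}. By (\ref{classes})
we have $0<\omega(B_v)\le\omega(A)$. There are three cases.

\smallskip
\noindent\textbf{Case 1: $F_v$ is $X_0$ or $X_\infty$.} Lemma
\ref{move} and Theorem \ref{vanishing} for $X$ give $\Cont(\Gamma)=0$.

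\smallskip
\noindent\textbf{Case 2: $F_v=D_0$ and $\omega(B_v)<\omega(A)$.} Since
$A$ is minimal, $D$ has no uniruled class of area at most
$\omega(B_v)$. Lemma \ref{move} and Theorem \ref{vanishing} for $D$
give $\Cont(\Gamma)=0$.

\smallskip
\noindent\textbf{Case 3: $F_v=D_0$ and $\omega(B_v)=\omega(A)$.} All
other vertices are constant. By the second equation of (\ref{classes})
there are no edges. So there is exactly one such tree, and
$\M_\Gamma=\Mb_m(D,A)$. By (\ref{normal}) and (\ref{restrict}),
\[
\Cont(\Gamma)=\int_{[\Mb_m(D,A)]^{vir}}
\frac{\prod_i ev_i^*\iota^*\alpha_i\
\prod_j ev_{l+j}^*\bigl((c_1(N_D)-t)\beta_j\bigr)}
{t\cdot e\bigl((N_D)_{m,A}\otimes\C_{-t}\bigr)} .
\]
The $\alpha_i$ and $\beta_j$ already account for the whole virtual
dimension. So only the leading power of $t$ in each of the other
factors contributes. As $(N_D)_{m,A}$ has rank $d+1$, we get
\[
\Cont(\Gamma)=\frac{(-t)^k}{t\,(-t)^{d+1}}\,
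\langle\iota^*\alpha_1,\dots,\iota^*\alpha_l,[pt],\beta_2,\dots,\beta_k
\rangle^D_A\ne0 .
\]

\smallskip
Exactly one term of (\ref{zero}) is nonzero, which is absurd. Hence $X$
has a uniruled class of area at most $\omega(A)$. \qed

\begin{remark}
The bound on $k$ was used only to obtain (\ref{zero}). It cannot be
relaxed. The exceptional sphere in a blow-up of $T^4$ satisfies
(\ref{hyp}) with $k=1=N_D(A)+2$, and this blow-up is not uniruled.
\end{remark}

\section{Applications}

Li and Ruan suggest in \cite[Remark 5.3]{LR} that their theorem should
hold with descendants $\psi^{c_j}\beta_j$ in (\ref{hyp}), provided that
$\sum_j(c_j+1)\le N_D(A)+1$. This is true, and the exponents need not
be counted.

\begin{theorem}\label{desc}
Let $A$ be a minimal uniruled class of $D$, and let $k\le N_D(A)+1$. If
\[
\langle\psi^{a_1}\iota^*\alpha_1,\dots,\psi^{a_l}\iota^*\alpha_l,
\psi^{c_1}[pt],\psi^{c_2}\beta_2,\dots,\psi^{c_k}\beta_k\rangle^D_A\ne0
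\]
for some exponents $a_i,c_j\ge0$, then $X$ has a uniruled class of area
at most $\omega(A)$.
\end{theorem}

\begin{proof}
Multiply (\ref{Phi}) by the same monomial in the equivariant cotangent
classes. The degree of $\Phi$ is again $\dim\Mb_m(D,A)+2k$, so
(\ref{zero}) holds. In Lemma \ref{move}, each new factor is either a
cotangent class on $\M_v$ or a class on some $\M_i$, so the lemma holds
as well. The three cases are unchanged.
\end{proof}

The case $k=1$ of Theorem \ref{main} gives a quantitative form of the
first part of \cite[Corollary 1.2]{LR}.

\begin{cor}
Suppose that $\iota^*:H^*(X)\to H^*(D)$ is onto, and that $D$ has a
minimal uniruled class $A$ with $N_D(A)\ge0$. Then the least area of a
uniruled class of $X$ is at most the least area of a uniruled class of
$D$.
\end{cor}

\begin{proof}
In a nonzero invariant $\langle[pt],\gamma_2,\dots,\gamma_m\rangle^D_A$
every $\gamma_i$ is a restriction from $X$. So (\ref{hyp}) holds with
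$k=1$.
\end{proof}

\end{document}
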